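\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\FL}{\text{\rm\pounds}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title[Functional equations of finite multiple polylogarithms]
{A short proof of the functional equations of finite multiple polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sakugawa and Seki found two families of functional equations for finite
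multiple polylogarithms (FMPs), one of which extends the Hoffman duality.
We give a short, self-contained proof of both families, in several variables
and to the full precision of the original statements. The duality is deduced
from the invariance of the single polynomial $(1-t^p-(1-t)^p)/p$ under
$t\mapsto 1-t$, using only the chain rule and the sum of a geometric
progression. A few more lines give Seki's $\bp$-adic duality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hoffman \cite[Theorem 4.6]{Ho} discovered a duality for multiple harmonic
sums modulo a prime $p$. In the language of Kaneko and Zagier (see \cite{Kan}),
it is a relation among finite multiple zeta-star values. Sakugawa and Seki
\cite{SS} showed that it is the value at $t=1$ of a functional equation for the
following objects. Let $\Bbbk=(k_1,\dots,k_m)$ be an \emph{index}, that is, a
non-empty tuple of positive integers.

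\begin{definition}[Sakugawa and Seki \cite{SS}]
For a commutative ring $R$ and an integer $n\geq 1$, put
\[
\A_{n,R}:=\Bigl(\prod_p R/p^nR\Bigr)\Big/\Bigl(\bigoplus_p R/p^nR\Bigr),
\]
the product and the sum being taken over the primes. The \emph{finite multiple
polylogarithms} (FMPs) $\FL_{\A_n,\Bbbk}(t)$ and
$\widetilde{\FL}^{\star}_{\A_n,\Bbbk}(t)$ are the elements of $\A_{n,\Z[t]}$
with the respective $p$-components
\[
\sum_{p>n_1>\cdots>n_m\geq1}\frac{t^{n_1}}{n_1^{k_1}\cdots n_m^{k_m}},
\qquad
\sum_{p>n_1\geq\cdots\geq n_m\geq1}\frac{t^{n_m}}{n_1^{k_1}\cdots n_m^{k_m}}.
\]
We put $\zeta^\star_{\A_n}(\Bbbk):=\widetilde{\FL}^{\star}_{\A_n,\Bbbk}(1)$ and
write $\A$ in place of $\A_1$.
\end{definition}

Our aim is a simple proof of the following theorem.

\begin{theorem}[{Main Theorem, \cite[Theorem 1.3]{SS}}]\label{thm:main}
Let $\overline{\Bbbk}:=(k_m,\dots,k_1)$, and let $\Bbbk^\vee$ be the Hoffman dual
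of $\Bbbk$ $($Subsection \ref{subsec:notation}$)$. In $\A_{1,\Z[t]}$, we have
\begin{gather}
\widetilde{\FL}^{\star}_{\A,\Bbbk}(t)
=\widetilde{\FL}^{\star}_{\A,\Bbbk^\vee}(1-t)-\zeta^\star_\A(\Bbbk^\vee),
\label{eq:main1}\\
(-1)^{m-1}\FL_{\A,\Bbbk}(t)=\widetilde{\FL}^{\star}_{\A,\overline{\Bbbk}}(t)
+\sum_{j=1}^{m-1}(-1)^j\FL_{\A,(k_1,\dots,k_j)}(t)\,
\zeta^\star_\A(k_m,\dots,k_{j+1}).
\label{eq:main2}
\end{gather}
\end{theorem}

We prove it in the full form given in \cite{SS}: both equations in several
variables, the first modulo $p^2$ (Theorem \ref{thm:duality}) and the second
modulo any power of $p$ (Theorem \ref{thm:antipode}).

The substance lies in \eqref{eq:main1}. The proofs of its several-variable form
that we know of have two stages. The first stage is a several-variable extension
\cite[Theorem 2.5]{SS} of Euler's identity
$\sum_{n=1}^N(-1)^{n-1}\binom Nn\frac1n=\sum_{n=1}^N\frac1n$. Sakugawa and Seki
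prove this extension by induction, with truncated integrals of Laurent series.
It also follows from the Landen-type connection formula of Kawashima and Tanaka
\cite{KT}. Kawamura \cite{Kaw} proves it with generating functions and complex
iterated integrals, and Kamano \cite{Kam} obtains it from a $q$-analogue by
binomial inversion. The second stage is to put $N=p-1$, expand $\binom{p-1}{n}$
in powers of $p$, and turn the resulting sums back into FMPs. This is done
modulo $p^2$ in \cite{SS} and to all orders by Seki \cite{Se}. For Hoffman's
original identity, which has no variables, there are also the proofs by multiple
integrals \cite{Y} and by connected sums \cite{SY}.

Our proof needs neither stage, and it contains no binomial coefficient. On
polynomials of degree less than $p$, taken modulo constants, the operators
$D_a=(t-a)\frac{d}{dt}$ are invertible, and the substitution $t\mapsto1-t$
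exchanges $D_a$ with $D_{1-a}$. Every sum that occurs in the duality has the
form
\begin{equation}\label{eq:idea}
D_{a_r}^{-1}\cdots D_{a_1}^{-1}\bigl(1-pD_1^{-1}\bigr)K,
\qquad K(t):=\frac{1-t^p-(1-t)^p}{p}.
\end{equation}
The polynomial $K$ is visibly symmetric, so only the factor $1-pD_1^{-1}$
disturbs the symmetry. Ignoring this factor gives \eqref{eq:main1}, keeping it
gives the refinement modulo $p^2$, and inverting it gives the main theorem of
\cite{Se} (Theorem \ref{thm:padic}).

The ingredients have precedents. The inverses $D_0^{-1}$ and $D_a^{-1}$ are in
substance the operators $I$ and $J^\star$ of \cite{SS}; working with $D_a$ itself
reduces the computations of \cite[Lemma 2.15]{SS} to the chain rule and a
geometric sum. That Hoffman's identity comes from the change of variables
$t\mapsto1-t$ is an observation of Yamamoto \cite{Y}. The coding of an index by
zero variables appears in \cite[Lemma 3.3]{Se}. The congruence
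$K\equiv\sum_{0<n<p}t^n/n\pmod p$ is classical, and so is the method of comparing
derivatives of polynomials of degree less than $p$; see \cite{EG,MT}. A complex
analogue of the form $dK$ occurs in Kawamura's treatment of symmetric multiple
polylogarithms \cite[Section 3]{Kaw}. What we contribute is the exact formula
\eqref{eq:idea} and the direct deduction of the dualities from it.

Equation \eqref{eq:main2} is derived in \cite{SS} from a second family of
binomial identities. It is, however, a form of the antipode formula for
quasi-symmetric functions (cf.\ \cite[Theorem 3.1]{Ho} and
\cite[Remark 3.17]{SS}), and the standard telescoping argument proves it. We
include that argument and claim no novelty for it.

Section \ref{sec:poly} contains all the work, which is carried out for one prime
at a time. In Section \ref{sec:fe} we rewrite the results as functional equations
of FMPs and add the $\bp$-adic duality. No result from the literature is used in
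the proofs.

\section{Identities for truncated sums}\label{sec:poly}

\subsection{Notation for indices and sums}\label{subsec:notation}

The \emph{weight} of $\Bbbk=(k_1,\dots,k_m)$ is $w=k_1+\cdots+k_m$. The map
\[
\Bbbk\longmapsto P(\Bbbk):=\{k_1,\ k_1+k_2,\ \dots,\ k_1+\cdots+k_{m-1}\}
\]
identifies the indices of weight $w$ with the subsets of $\{1,\dots,w-1\}$. The
\emph{Hoffman dual} $\Bbbk^\vee$ is the index of weight $w$ that corresponds to
the complement of $P(\Bbbk)$. We write $\{x\}^i$ for $x$ repeated $i$ times.

From now on, $p$ is an odd prime and $R$ is a commutative $\Z_{(p)}$-algebra.
Thus $1,\dots,p-1$ are units of $R$.

\begin{definition}\label{def:L}
For $r\geq0$ and $\ba=(a_1,\dots,a_r)\in R^r$, put
$1-\ba:=(1-a_1,\dots,1-a_r)$ and
\[
L_\ba(t):=\sum_{p>n_1\geq\cdots\geq n_{r+1}\geq1}
\frac{a_1^{n_1-n_2}\cdots a_r^{n_r-n_{r+1}}\,t^{n_{r+1}}}{n_1\cdots n_{r+1}}
\in R[t],
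\]
where $0^0=1$. In particular, $L_\emptyset(t)=\sum_{n=1}^{p-1}t^n/n$.
\end{definition}

\subsection{The two identities}

The following statements will yield \eqref{eq:main1} and \eqref{eq:main2},
respectively. The first is proved in Subsection \ref{subsec:proof}.

\begin{theorem}\label{thm:key}
For every $r\geq 0$ and $\ba\in R^r$, we have
\[
L_\ba(t)+p\bigl(L_{(1,\ba)}(t)-L_{(0,\ba)}(t)\bigr)
\equiv L_{1-\ba}(1-t)-L_{1-\ba}(1)\pmod{p^2R[t]}.
\]
\end{theorem}

\begin{proposition}\label{prop:tel}
Let $m\geq1$, and let $f$ be a function from $\{1,\dots,p-1\}^m$ to $R$. For
$0\leq j\leq m$, let $C_j$ be the sum of $f(n_1,\dots,n_m)$ over the tuples with
$n_1>\cdots>n_j$ and $n_{j+1}\leq\cdots\leq n_m$. Then
$\sum_{j=0}^m(-1)^jC_j=0$.
\end{proposition}

\begin{proof}
For $1\leq j\leq m$, let $B_j$ be the sum of $f$ over the tuples with
$n_1>\cdots>n_j\leq n_{j+1}\leq\cdots\leq n_m$. Then $C_0=B_1$ and $C_m=B_m$. For
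$0<j<m$, separating the cases $n_j\leq n_{j+1}$ and $n_j>n_{j+1}$ gives
$C_j=B_j+B_{j+1}$. Hence the alternating sum telescopes to zero.
\end{proof}

\subsection{Differential operators}\label{subsec:operators}

Let $V$ be the $R$-module of polynomials in $R[t]$ of degree less than $p$,
modulo constants. It is free with basis $t,\dots,t^{p-1}$. For $a\in R$, define
$R$-linear operators on $V$ by
\[
(D_af)(t):=(t-a)f'(t),\qquad(\sigma f)(t):=f(1-t).
\]
Since $D_at^n=nt^n-nat^{n-1}$, the matrix of $D_a$ is triangular with diagonal
entries $1,\dots,p-1$. So $D_a$ is invertible, and we can put
\[
T_\ba:=D_{a_r}^{-1}\cdots D_{a_1}^{-1}\qquad(T_\emptyset:=\mathrm{id}).
\]

\begin{lemma}\label{lem:T}
We have $\sigma T_{1-\ba}=T_\ba\sigma$, and $L_\ba=T_\ba L_\emptyset$ in $V$.
\end{lemma}

\begin{proof}
By the chain rule, both $\sigma D_{1-a}$ and $D_a\sigma$ send $f(t)$ to
$(a-t)f'(1-t)$. Hence $\sigma D_{1-a}^{-1}=D_a^{-1}\sigma$, which gives the first
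equality. Next, for $1\leq n<p$,
\[
D_a\sum_{j=1}^n\frac{a^{n-j}t^j}{j}=(t-a)\sum_{j=1}^na^{n-j}t^{j-1}=t^n-a^n,
\]
and this is $t^n$ in $V$. Applying this to the sum over $n_{r+1}$ in Definition
\ref{def:L}, with $a=a_r$ and $n=n_r$, we get
$D_{a_r}L_{(a_1,\dots,a_r)}=L_{(a_1,\dots,a_{r-1})}$ for $r\geq1$. This gives the
second equality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}\label{subsec:proof}

As $p$ is an odd prime, the polynomial $K=(1-t^p-(1-t)^p)/p$ has integer
coefficients and degree less than $p$. Put $K_\ba:=T_\ba K\in V$. From
$\sigma K=K$ and Lemma \ref{lem:T}, we get
\begin{equation}\label{eq:sym}
\sigma K_{1-\ba}=K_\ba.
\end{equation}
Since $K'=(1-t)^{p-1}-t^{p-1}$ and $L_\emptyset'=1+t+\cdots+t^{p-2}$, we have
\[
D_1K-pK=t^{p-1}-1=D_1L_\emptyset .
\]
Applying $T_\ba D_1^{-1}=T_{(1,\ba)}$ and using Lemma \ref{lem:T}, we obtain the
formula \eqref{eq:idea}, namely
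\begin{equation}\label{eq:LK}
L_\ba=K_\ba-pK_{(1,\ba)}.
\end{equation}
Now replace $\ba$ by $1-\ba$ in \eqref{eq:LK} and apply $\sigma$. By
\eqref{eq:sym}, the result is $\sigma L_{1-\ba}=K_\ba-pK_{(0,\ba)}$. Therefore
\[
\sigma L_{1-\ba}-L_\ba=p\bigl(K_{(1,\ba)}-K_{(0,\ba)}\bigr)
\equiv p\bigl(L_{(1,\ba)}-L_{(0,\ba)}\bigr)\pmod{p^2V},
\]
because \eqref{eq:LK} shows that $K_{\mathbf b}\equiv L_{\mathbf b}\pmod{pV}$ for
every tuple $\mathbf b$. Finally, represent each class in $V$ by the polynomial
without constant term. The representative of $L_{\mathbf b}$ is
$L_{\mathbf b}(t)$, and that of $\sigma L_{1-\ba}$ is
$L_{1-\ba}(1-t)-L_{1-\ba}(1)$. The theorem follows. \qed

\begin{remark}
No lower bound on $p$ in terms of $r$ is needed. For $p=2$ every $L_\ba(t)$
equals $t$, so the congruence of Theorem \ref{thm:key} is true modulo $2$ and
false modulo $4$. A single prime has no effect on an equality in $\A_{n,R}$.
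\end{remark}

\section{Functional equations of FMPs}\label{sec:fe}

\subsection{The equations in several variables}

\begin{definition}[{\cite[Definition 3.8]{SS}}]
Let $\Bbbk=(k_1,\dots,k_m)$ and $\bt=(t_1,\dots,t_m)$. In
$\A_{n,\Z[t_1,\dots,t_m]}$, put $\bp:=(p)_p$ and
\begin{align*}
\FL^{\ast}_{\A_n,\Bbbk}(\bt)&:=\Biggl(\sum_{p>n_1>\cdots>n_m\geq1}
\frac{t_1^{n_1}\cdots t_m^{n_m}}{n_1^{k_1}\cdots n_m^{k_m}}
\bmod p^n\Biggr)_p,\\
\FL^{\ast,\star}_{\A_n,\Bbbk}(\bt)&:=\Biggl(\sum_{p>n_1\geq\cdots\geq n_m\geq1}
\frac{t_1^{n_1}\cdots t_m^{n_m}}{n_1^{k_1}\cdots n_m^{k_m}}
\bmod p^n\Biggr)_p,\\
\FL^{\sh,\star}_{\A_n,\Bbbk}(\bt)&:=\Biggl(\sum_{p>n_1\geq\cdots\geq n_m\geq1}
\frac{t_1^{n_1-n_2}\cdots t_{m-1}^{n_{m-1}-n_m}t_m^{n_m}}
{n_1^{k_1}\cdots n_m^{k_m}}\bmod p^n\Biggr)_p.
\end{align*}
An FMP attached to the empty tuple is $1$.
\end{definition}

The next statement combines \cite[Theorem 3.12]{SS}, which is the case
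$S=\emptyset$ (where $\Bbbk_S^\vee=(\{1\}^w)$), with
\cite[Corollary 3.13]{SS}.

\begin{theorem}\label{thm:duality}
Let $\Bbbk=(k_1,\dots,k_m)$ have weight $w$, and let $S\subset\{1,\dots,m-1\}$.
Let $\Bbbk_S$ be the index of weight $w$ with
$P(\Bbbk_S)=\{k_1+\cdots+k_i\mid i\in S\}$. Put $t_i=1$ for $i\in S$, and let the
other entries of $\bt$ be indeterminates. Let $\bu$ be obtained from
\begin{equation}\label{eq:tuple}
\bigl(\{1\}^{k_1-1},1-t_1,\ \dots,\ \{1\}^{k_{m-1}-1},1-t_{m-1},\
\{1\}^{k_m-1}\bigr)
\end{equation}
by deleting the entries $1-t_i$ with $i\in S$. Then
\begin{multline*}
\FL^{\sh,\star}_{\A_2,\Bbbk}(\bt)
+\Bigl(\FL^{\sh,\star}_{\A_2,(1,k_1,\dots,k_m)}(1,\bt)
-\FL^{\sh,\star}_{\A_2,(k_1+1,k_2,\dots,k_m)}(\bt)\Bigr)\bp\\
=\FL^{\sh,\star}_{\A_2,\Bbbk_S^\vee}(\bu,1-t_m)
-\FL^{\sh,\star}_{\A_2,\Bbbk_S^\vee}(\bu,1).
\end{multline*}
\end{theorem}

\begin{proof}
If $a_i=0$, then only the terms with $n_i=n_{i+1}$ survive in $L_\ba(t)$. Hence,
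if $\mathbf l$ is an index of weight $r+1$ and $a_i=0$ for all
$i\notin P(\mathbf l)$, then
\begin{equation}\label{eq:dict}
L_\ba(t)\bmod p^n\ \text{ is the $p$-component of }\
\FL^{\sh,\star}_{\A_n,\mathbf l}\bigl((a_i)_{i\in P(\mathbf l)},\,t\bigr).
\end{equation}
Apply Theorem \ref{thm:key} with $R=\Z_{(p)}[t_1,\dots,t_{m-1}]$, $t=t_m$, and
\[
\ba=\bigl(\{0\}^{k_1-1},t_1,\ \dots,\ \{0\}^{k_{m-1}-1},t_{m-1},\
\{0\}^{k_m-1}\bigr).
\]
By \eqref{eq:dict}, the polynomials $L_\ba$, $L_{(1,\ba)}$, $L_{(0,\ba)}$ give the
three FMPs on the left. The tuple $1-\ba$ is \eqref{eq:tuple}. It vanishes at the
positions in $P(\Bbbk_S)$, that is, outside $P(\Bbbk_S^\vee)$, and its remaining
entries form $\bu$. So $L_{1-\ba}(1-t_m)$ and $L_{1-\ba}(1)$ give the two FMPs on
the right.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.15]{SS}}]\label{thm:antipode}
For every $n\geq1$ and every index $(k_1,\dots,k_m)$,
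\[
\sum_{j=0}^m(-1)^j\FL^{\ast}_{\A_n,(k_1,\dots,k_j)}(t_1,\dots,t_j)\,
\FL^{\ast,\star}_{\A_n,(k_m,\dots,k_{j+1})}(t_m,\dots,t_{j+1})=0.
\]
\end{theorem}

\begin{proof}
Take $f(n_1,\dots,n_m)=\prod_{i=1}^m t_i^{n_i}/n_i^{k_i}$ in Proposition
\ref{prop:tel}. Then $C_j$ is the $p$-component of the $j$-th product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $S=\{1,\dots,m-1\}$ and $t_m=t$ in Theorem \ref{thm:duality}. Then
$\Bbbk_S=\Bbbk$ and all entries of $\bu$ are $1$, so
\[
\widetilde{\FL}^{\star}_{\A_2,\Bbbk}(t)
+\Bigl(\widetilde{\FL}^{\star}_{\A_2,(1,\Bbbk)}(t)
-\widetilde{\FL}^{\star}_{\A_2,(k_1+1,k_2,\dots,k_m)}(t)\Bigr)\bp
=\widetilde{\FL}^{\star}_{\A_2,\Bbbk^\vee}(1-t)-\zeta^\star_{\A_2}(\Bbbk^\vee).
\]
This is the equation of \cite[Remark 3.14]{SS}, and its reduction modulo $\bp$ is
\eqref{eq:main1}. Equation \eqref{eq:main2} is Theorem \ref{thm:antipode} with
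$n=1$ and $\bt=(t,\{1\}^{m-1})$.
\end{proof}

\subsection{The $\bp$-adic duality}

The equalities \eqref{eq:sym} and \eqref{eq:LK} are exact, so they also give a
duality modulo every power of $p$. We keep the notation of Section
\ref{sec:poly}.

\begin{theorem}[Seki \cite{Se}]\label{thm:padic}
Let $n\geq1$, and put $F_\ba(t):=\sum_{i=0}^{n-1}p^iL_{(\{1\}^i,\ba)}(t)$ for
$\ba\in R^r$. Then
\[
F_\ba(t)-\tfrac12F_\ba(1)\equiv F_{1-\ba}(1-t)-\tfrac12F_{1-\ba}(1)
\pmod{p^nR[t]}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:LK}, the sum defining $F_\ba$ telescopes in $V$ to
$K_\ba-p^nK_{(\{1\}^n,\ba)}$. Hence \eqref{eq:sym} gives
$F_\ba\equiv\sigma F_{1-\ba}\pmod{p^nV}$, that is,
\[
F_\ba(t)\equiv F_{1-\ba}(1-t)-F_{1-\ba}(1)\pmod{p^nR[t]}.
\]
At $t=1$ this reads $F_\ba(1)\equiv-F_{1-\ba}(1)$. Subtract one half of the
latter congruence from the former.
\end{proof}

\begin{remark}
Taking indeterminates for the $a_i$, and letting $p$ and $n$ vary, we obtain
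\cite[Theorem 3.2]{Se}. Setting some of the $a_i$ equal to $0$ or $1$ and using
\eqref{eq:dict}, we obtain its form for general indices, \cite[Theorem 3.4]{Se}.
\end{remark}

\end{document}
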